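# Dynamical Degrees of Rational Recurrences: Sliding Windows

Claude

*Autonomous unpublished manuscript*

Contents:

0. Introduction
1. The Family of Recurrences
2. Words and an Upper Bound
3. Band Matrices
4. Solutions Do Not Escape to Infinity
5. The Dynamical Degrees
6. Real Intersections
7. Coding Orbits

## §0. Introduction

This paper concerns the rational recurrence of order $k\ge2$ and degree $d\ge1$,

$$x_{n+k}=\frac{A(x_n,\dots,x_{n+k-1})}{B(x_n,\dots,x_{n+k-1})},\qquad \deg A,\ \deg B\le d. \tag{0.1}$$

It defines a rational map $f(x_0,\dots,x_{k-1})=(x_1,\dots,x_k)$ of $\mathbf P^k$. Let $\deg_p(f^N)$ be the degree of the preimage under $f^N$ of a generic linear space of codimension $p$. The dynamical degrees of [RS] are
$$\delta_p(f)=\lim_{N\to\infty}\deg_p(f^N)^{1/N}.$$
They are birational invariants, and they bound the entropy [DS]. Our problem is to find all of them for (0.1).

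When $d=1$, (0.1) is the $k$-step linear fractional recurrence, whose degree growth was studied by Bedford and Kim [BK1–3]. They blow up $\mathbf P^k$ and follow the action on divisors. That method addresses $\delta_1(f)$ and $\delta_{k-1}(f)=\delta_1(f^{-1})$, and we claim no novelty for these two values. It does not reach $2\le p\le k-2$.

The difficulty of computing intermediate degrees is discussed in [HP] and [B]. They are known for monomial maps [FW, L], for certain maps of moduli spaces [KR], and in a few other cases. For a given map they can be approximated to any precision [X], but they need not be algebraic [BDJ]. To our knowledge they have not been determined for (0.1), even when $d=1$ and $k=4$.

We determine the whole sequence $\deg_p(f^N)$, for all $k$, $d$ and $1\le p\le k$. For very general $A$ and $B$, we show (Theorem 5.1) that

$$\deg_p(f^N)=D_p(N):=\sum_w d^{|w|}. \tag{0.2}$$

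The sum runs over the words $w\in\{0,1\}^N$ in which every block of at most $k$ consecutive letters contains at most $k-p$ zeros, and $|w|$ is the number of ones. These are the sliding window words of coding theory (see [TMV]). It follows (Theorem 5.2) that each $\delta_p$ is the Perron eigenvalue of an explicit integer matrix, and that $\delta_1>\delta_2>\dots>\delta_k=d$.

Formula (0.2) also holds for explicit maps over $\mathbf Q$ (Theorem 4.2), for instance

$$x_{n+k}=R\Big(\sum_{s=0}^{k-1}\binom{k-1}{s}x_{n+s}\Big),$$

where $R$ is any rational function of degree $d$ with $R(\infty)=0$.

We make no blowups. In §1 we express $\deg_p(f^N)$ as the number of solutions of a boundary value problem, and in §2 we bound this number by $D_p(N)$. The bound is attained when the equations are close to products of linear forms with unrelated coefficients, a device familiar from homotopy continuation [VC, MSW]. The obstacle is that a recurrence uses the same equation at every step, and this specialization can lose solutions. In §3 and §4 we show that none are lost if the minors of a certain Toeplitz matrix are nonzero.

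The last two sections treat real parameters. In §6 we give real maps for which all $D_p(N)$ solutions are real. In §7 we find an open set of real recurrences whose entropy on $\mathbf R^k$ is $\log\delta_1$. There we use the anti-integrable limit of [AA], and we match a real symbolic lower bound with a complex upper bound, as Bedford and Diller [BD] do for plane birational maps.

## §1. The Family of Recurrences

Fix $N\ge1$ and $1\le p\le k$. It will be useful to let the recurrence vary with $n$. Let $f_0,\dots,f_{N-1}$ be dominant maps of the form (0.1), given by pairs $(A_n,B_n)$, and put $g=f_{N-1}\circ\dots\circ f_0$.

We work with vectors $x=(x_0,\dots,x_{N+k-1})$ and call the indices $0,\dots,N+k-1$ *sites*. For $0\le m\le N$, *window $m$* consists of the sites $m,\dots,m+k-1$. Let $\alpha_1,\dots,\alpha_{k-p}$ be linear forms in the variables of window $0$, and let $\beta_1,\dots,\beta_p$ be linear forms in those of window $N$. Consider the square system

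$$\begin{aligned}
\alpha_i(x)&=\alpha_i^0, && 1\le i\le k-p,\\
x_{n+k}\,B_n(x_n,\dots,x_{n+k-1})&=A_n(x_n,\dots,x_{n+k-1}), && 0\le n<N,\\
\beta_i(x)&=\beta_i^0, && 1\le i\le p.
\end{aligned}\tag{1.1}$$

The forms $\alpha_i,\beta_i$ and the constants $\alpha_i^0,\beta_i^0$ are the *boundary data*. By a *solution* we mean a point of $\mathbf C^{N+k}$ which satisfies (1.1) and at which no $B_n$ vanishes. It is *nondegenerate* if the Jacobian of (1.1) is nonzero there.

**Lemma 1.1.** *For generic boundary data, (1.1) has exactly $\deg_p(g)$ solutions. They are nondegenerate and have no zero coordinate. For arbitrary boundary data, there are at most $\deg_p(g)$ nondegenerate solutions.*

*Proof.* The boundary data define linear spaces $\Lambda$ of dimension $p$ and $\Lambda'$ of codimension $p$. The number $\deg_p(g)$ is the intersection number of $\Lambda\times\Lambda'$ with the graph of $g$ in $\mathbf P^k\times\mathbf P^k$. By Kleiman's theorem [K], for generic data this intersection is transverse and lies in any prescribed dense Zariski open subset of the graph. Since the $f_n$ are dominant, we may take the subset on which no $B_n$ vanishes and all $x_c$ are finite and nonzero.

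The last assertion follows because nondegenerate solutions persist when the data are perturbed. ∎

## §2. Words and an Upper Bound

Given $w=w_0\cdots w_{N-1}\in\{0,1\}^N$, we set $w_n=1$ for $-k\le n<0$. A site $c$ is *free* if $w_{c-k}=1$. The number of free sites in window $m$ is

$$\nu_m=w_{m-k}+\dots+w_{m-1}.$$

We say that $w$ is *admissible* if $\nu_m\ge p$ for $0\le m\le N$. These are exactly the words in (0.2).

We also attach to $w$ a list of $N+k$ sets of sites, one for each equation of (1.1), which we call *supports*. The support of an initial equation is window $0$, and that of a terminal equation is window $N$. The support of the $n$th recurrence equation is $\{n+k\}$ if $w_n=0$, and window $n$ if $w_n=1$.

**Lemma 2.1.** *If $w$ is not admissible, then for some $r$ there is a set of $r$ sites which meets fewer than $r$ of the supports.*

*Proof.* Choose $m$ with $\nu_m<p$, and put $t=w_0+\dots+w_{m-1}$. The number of free sites $c<m$ is $r=k+t-\nu_m$. A support which contains one of them belongs either to an initial equation or to a recurrence equation with $n<m$ and $w_n=1$. There are $k-p+t<r$ such equations. ∎

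**Proposition 2.2.** *We have $\deg_p(g)\le D_p(N)$.*

*Proof.* For a set $S$ of sites, let $\Delta_S$ be the convex hull of $0$ and the unit vectors $e_c$, $c\in S$. Write $\Delta_n$ when $S$ is window $n$. The Newton polytope of the $n$th recurrence equation lies in $\Delta_{\{n+k\}}+d\Delta_n$. Those of the boundary equations lie in $\Delta_0$ and $\Delta_N$.

By Bernstein's theorem [Be], the number of isolated solutions in $(\mathbf C^*)^{N+k}$ is at most the mixed volume of these polytopes, normalized to equal $1$ on $N+k$ copies of the standard simplex. By multilinearity this mixed volume is $\sum_w d^{|w|}V_w$, where $V_w$ is the mixed volume of the simplices $\Delta_S$ as $S$ runs through the supports of $w$.

Monotonicity gives $V_w\le1$. If $w$ is not admissible, Lemma 2.1 shows that more than $N+k-r$ of the simplices lie in a subspace of dimension $N+k-r$, so $V_w=0$. Now apply Lemma 1.1. ∎

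## §3. Band Matrices

Fix $a=(a_0,\dots,a_{k-1})$, put $a_s=0$ for all other $s$, and write

$$y_n=\sum_s a_sx_{n+s}.$$

The coefficients of these forms make up the Toeplitz matrix $(a_{c-n})_{n,c\in\mathbf Z}$. Its minor with rows $n_1<\dots<n_r$ and columns $c_1<\dots<c_r$ will be called *proper* if $0\le c_i-n_i\le k-1$ for all $i$. We say that $a$ is *regular* if all proper minors are nonzero. Examples come from the following classical fact about total positivity.

**Lemma 3.1.** *Suppose that*
$$\sum_s a_sz^s=\prod_{t=1}^{k-1}(1+\rho_tz),\qquad \rho_t>0. \tag{3.1}$$
*Then all proper minors are positive.*

*Proof.* Consider paths in $\mathbf Z$ with $k-1$ steps. At step $t$ a path either stays in place, with weight $1$, or moves one unit to the right, with weight $\rho_t$. Then $a_{c-n}$ is the total weight of the paths from $n$ to $c$.

Paths which never occupy the same point at the same time keep their order. By the Lindström–Gessel–Viennot lemma [GV], the minor is therefore the total weight of the families of such paths joining $n_i$ to $c_i$. For a proper minor, the paths $t\mapsto\min(n_i+t,c_i)$ form one such family. ∎

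For a word $w$, let $L_w$ be the square matrix whose rows are, in order,

$$\alpha_1,\dots,\alpha_{k-p},\quad \lambda_0,\dots,\lambda_{N-1},\quad \beta_1,\dots,\beta_p,$$

where $\lambda_n=x_{n+k}$ if $w_n=0$, and $\lambda_n=y_n$ if $w_n=1$. By Lemma 2.1, $\det L_w=0$ unless $w$ is admissible.

One choice of boundary forms is especially convenient. The *reference forms* are

$$\alpha_i=y_{i-1-(k-p)},\qquad \beta_i=y_{N+i-1},$$

with the variables outside $x_0,\dots,x_{N+k-1}$ omitted. They involve only windows $0$ and $N$, respectively.

**Lemma 3.2.** *Let $a$ be regular, and use the reference forms.*

*(i) If $w$ is admissible, then $\det L_w$ is $(-1)^{p(N-|w|)}$ times a proper minor.*

*(ii) Suppose that $1\le m\le N$, that $\nu_m=p$, and that $\nu_j\ge p$ for $m\le j\le N$. Then the forms*
$$x_c\ \ (c\ge m \text{ not free}),\qquad y_n\ \ (m\le n<N,\ w_n=1),\qquad \beta_1,\dots,\beta_p$$
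*are a basis for the linear forms in $x_m,\dots,x_{N+k-1}$.*

*In particular, for generic boundary forms, $\det L_w\neq0$ for every admissible $w$, and (ii) holds for every $w$ and $m$.*

*Proof.* We begin with (ii). Let $c_1<\dots<c_r$ be the free sites $\ge m$. The first $p$ of them lie in window $m$. The others are the sites $n+k$ with $n\ge m$ and $w_n=1$. After deleting the coordinate forms and their columns, we are left with the Toeplitz minor with columns $c_i$ and rows

$$n_i=c_{i+p}-k\quad(1\le i\le r-p),\qquad n_{r-p+j}=N+j-1\quad(1\le j\le p).$$

If $i\le r-p$, then $c_i-n_i=k-(c_{i+p}-c_i)\le k-1$. Also, window $n_i$ ends at the site $c_{i+p}-1$ and contains at least $p$ free sites. Hence it contains $c_i$, and $c_i\ge n_i$.

Similarly, window $N$ contains the last $p$ free sites, so $N+j-1\le c_{r-p+j}\le N+k-1$. Thus the minor is proper.

For (i), number the rows and columns of $L_w$ from $0$. A letter $w_n=0$ gives a unit row whose entry is in position $(k-p+n,\,n+k)$. Expansion along these rows gives the sign $(-1)^{p(N-|w|)}$ times a Toeplitz minor.

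In this minor, the initial rows $-(k-p),\dots,-1$ are paired with the columns $0,\dots,k-p-1$. Each difference is $k-p\le k-1$. Exactly $p$ of the remaining columns lie in window $0$, so the argument for (ii), with $m=0$, applies to the remaining pairs. ∎

## §4. Solutions Do Not Escape to Infinity

Let $\mathcal R$ be the space of rational functions of one variable which have degree exactly $d$ and vanish at $\infty$. Each is a quotient $r/q$ of coprime polynomials, with $q$ monic of degree $d$ and $\deg r<d$. Thus $\mathcal R$ is a Zariski open subset of $\mathbf C^{2d}$, and it is connected. Convergence in $\mathcal R$ implies uniform convergence as maps of the Riemann sphere.

Fix a regular $a$. For $\mathbf R=(R_0,\dots,R_{N-1})\in\mathcal R^N$ we consider (1.1) for the recurrence

$$x_{n+k}=R_n(y_n). \tag{4.1}$$

Each step is dominant because $a_0\ne0$.

For $0\le m\le N$, consider the finite sequences $x_m,\dots,x_{N+k-1}$ which satisfy (4.1) for $m\le n<N$ and have at most $p-1$ nonzero entries in window $m$. Let $Z_m\subset\mathbf C^k$ be the set of values which they take in window $N$. This is a constructible set of dimension at most $p-1$.

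Given $\mathbf R$, generic boundary data therefore satisfy the conclusions of Lemma 1.1, the last assertion of Lemma 3.2, and the following two conditions:

(a) The space $\Lambda'=\{\beta_i=\beta_i^0,\ 1\le i\le p\}$ is disjoint from every $Z_m$.

(b) All $p\times p$ minors of the $p\times k$ matrix of the forms $\beta_i$ are nonzero.

We call such data *good* for $\mathbf R$.

**Proposition 4.1.** *Suppose that $\mathbf R^{(i)}\to\mathbf R$ in $\mathcal R^N$, and that a sequence of boundary data converges to data which are good for $\mathbf R$. Let $x^{(i)}$ be a solution of the $i$th system. Then the sequence $x^{(i)}$ is bounded.*

*Proof.* It suffices to find a bounded subsequence. We may assume that each $y_n^{(i)}$ converges in the Riemann sphere. Put $w_n=1$ if the limit is finite, and $w_n=0$ otherwise. Since $R_n(\infty)=0$, we have

$$x_c^{(i)}\to0\quad\text{whenever $c$ is not free.} \tag{4.2}$$

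Thus every row of $L_w$, formed with the $i$th boundary data, is bounded on $x^{(i)}$. If $w$ is admissible, these matrices converge to an invertible one, and we are done.

Suppose that $w$ is not admissible, and let $m$ be the largest index with $\nu_m<p$. We claim that $x_c^{(i)}$ is bounded for all $c\ge m$.

If $m=N$, then window $N$ has fewer than $p$ free sites. The claim follows from (4.2), the terminal equations, and (b).

If $m<N$, then $\nu_{m+1}=\nu_m+w_m-w_{m-k}\ge p$. This forces $\nu_{m+1}=p$ and $w_{m-k}=0$. Lemma 3.2(ii), applied at $m+1$, shows that $x_c^{(i)}$ is bounded for $c\ge m+1$. The site $m$ is not free, so $x^{(i)}_m\to0$. This proves the claim.

Now pass to a limit $x_m,\dots,x_{N+k-1}$. It is finite, and it satisfies (4.1) for $n\ge m$. By (4.2) it has at most $p-1$ nonzero entries in window $m$. Its window $N$ therefore lies in $Z_m\cap\Lambda'$, contrary to (a). ∎

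**Theorem 4.2.** *Let $a$ be regular; for instance, let it satisfy (3.1). Let $R\in\mathcal R$, and let $f$ be the map defined by $x_{n+k}=R(y_n)$. Then $\deg_p(f^N)=D_p(N)$ for all $N\ge1$ and $1\le p\le k$.*

*Proof.* Let $D(\mathbf R)$ denote $\deg_p$ of the composition defined by (4.1). We show first that $D$ is locally constant on $\mathcal R^N$.

Choose good data for $\mathbf R$. There are $D(\mathbf R)$ solutions, all nondegenerate. For every nearby system, each of them has a unique continuation. By Proposition 4.1, a sufficiently close system has no other solution: a sequence of further solutions would accumulate at one of the original ones, contradicting uniqueness of the continuation. For $\mathbf R'$ near $\mathbf R$ we may choose nearby data which are good for $\mathbf R'$, and so $D(\mathbf R')=D(\mathbf R)$.

Since $\mathcal R^N$ is connected, $D$ is constant. By Proposition 2.2, it remains to find one $\mathbf R$ with $D(\mathbf R)\ge D_p(N)$. We take $R_n(y)=\epsilon/\prod_{j=1}^d(y-b_{n,j})$, so that the recurrence equations are

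$$x_{n+k}\prod_{j=1}^d(y_n-b_{n,j})=\epsilon. \tag{4.3}$$

Fix generic boundary forms, and put $\epsilon=0$ for the moment. Choose an admissible word $w$, and choose an index $j(n)\in\{1,\dots,d\}$ for each $n$ with $w_n=1$. There are $D_p(N)$ such choices. By Lemma 3.2, each choice determines a unique $x$ which satisfies the boundary equations and

$$x_{n+k}=0\quad(w_n=0),\qquad y_n=b_{n,j(n)}\quad(w_n=1).$$

We claim that for generic $b_{n,j}$, $\alpha_i^0$ and $\beta_i^0$, exactly one factor in each equation (4.3) vanishes at $x$. Indeed, as the boundary constants and the $b_{n,j(n)}$ vary, the free coordinates of $x$ take all possible values. So generically $x_{n+k}\ne0$ when $w_n=1$. Moreover, $x$ does not depend on the remaining $b_{n,j}$, so generically $y_n$ differs from each of them.

It follows that different choices give different points. At each of them, the Jacobian matrix is $L_w$ with its rows multiplied by nonzero numbers. These $D_p(N)$ points therefore persist for small $\epsilon\ne0$. The denominators are then nonzero by (4.3), so we have $D_p(N)$ nondegenerate solutions. Lemma 1.1 completes the proof. ∎

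## §5. The Dynamical Degrees

**Theorem 5.1.** *For all pairs $(A,B)$ of degree at most $d$ outside a countable union of proper algebraic subsets, the map $f$ defined by (0.1) is dominant and satisfies*
$$\deg_p(f^N)=D_p(N),\qquad N\ge1,\quad 1\le p\le k.$$

*Proof.* Dominance means that $A/B$ depends on $x_0$, which is a Zariski open condition.

Fix $N$ and $p$. Consider the set of $(A,B)$ for which some boundary data give at least $D_p(N)$ nondegenerate solutions of (1.1). This set is constructible. It is open in the classical topology by the implicit function theorem, and it is nonempty by Theorem 4.2. Hence it contains a nonempty Zariski open set. On the dominant part of this set, Lemma 1.1 and Proposition 2.2 give $\deg_p(f^N)=D_p(N)$. ∎

Let $T_p$ be the matrix whose rows and columns are indexed by the words $u=u_1\cdots u_k\in\{0,1\}^k$ with $|u|\ge p$. Its entries are $T_p(u,u')=d^{\,e}$ if $u'=u_2\cdots u_ke$, and $0$ otherwise. Let $\delta_p$ denote its spectral radius.

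**Theorem 5.2.** *For the maps of Theorems 4.2 and 5.1 we have $\delta_p(f)=\delta_p$, and $\deg_p(f^N)\sim C_p\delta_p^N$ with $C_p>0$. The numbers $\delta_p$ are algebraic integers, and*
$$\delta_1>\delta_2>\dots>\delta_k=d.$$
*Every dominant map (0.1) satisfies $\delta_p(f)\le\delta_p$.*

*Proof.* By definition, $D_p(N)$ is the sum of the entries in the row of $T_p^N$ indexed by $1^k$.

In the graph of $T_p$, we can pass from any $u$ to $1^k$ by appending ones. We can pass from $1^k$ to $u$ by appending the letters of $u$. There is also a loop at $1^k$. Thus $T_p$ is primitive, and the Perron–Frobenius theorem gives the asymptotics.

Since $T_{p+1}$ is a proper principal submatrix of $T_p$, its spectral radius is strictly smaller. Also $T_k=(d)$. The last assertion follows from Proposition 2.2. ∎

The extreme cases are easy to write down. For $p=1$, words are built from the blocks $0^j1$ with $0\le j<k$. For $p=k-1$, they are built from $1$ and $01^{k-1}$. Hence $\delta_1$ and $\delta_{k-1}$ are the largest roots of

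$$t^k=d(t^{k-1}+\dots+t+1)\qquad\text{and}\qquad t^k=d\,t^{k-1}+d^{k-1},$$

respectively.

For linear fractional recurrences, the first new case is $k=4$, $p=2$. Here the distances between successive ones lie in $\{1,2,3\}$, and two consecutive distances have sum at most $4$. So $1/\delta_2$ is the smallest positive root of

$$\det\begin{pmatrix}1-z&-z^2&-z^3\\-z&1-z^2&0\\-z&0&1\end{pmatrix}=1-z-z^2-z^4+z^6.$$

The sequence $\deg_2(f^N)$ begins $2,4,7,11,19,33$, and

$$(\delta_1,\delta_2,\delta_3,\delta_4)\approx(1.9276,\ 1.7143,\ 1.3803,\ 1).$$

A standard use of the product formula (compare [OT]) now gives the following.

**Corollary 5.3.** *No iterate of a map from Theorem 4.2 or 5.1 preserves a rational fibration with base of dimension strictly between $0$ and $k$.*

*Proof.* Suppose that $F=f^n$ satisfies $\pi\circ F=h\circ\pi$ for such a fibration $\pi$. By [DN],
$$\delta_p(F)=\max_j\delta_j(h)\,\delta_{p-j}(F|\pi),$$
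where the relative degrees $\delta_i(F|\pi)$ are at least $1$, and $\delta_0(h)=\delta_0(F|\pi)=1$. Hence $\delta_1(F)\le\delta_1(h)\delta_1(F|\pi)\le\delta_2(F)$, which contradicts Theorem 5.2. ∎

## §6. Real Intersections

Up to now we have used only that the proper minors are nonzero. When they are positive, the complex count can be realized in $\mathbf R^k$.

**Theorem 6.1.** *Let $a$ satisfy (3.1), and let*
$$R(y)=\sum_{j=1}^d\frac{r_j}{y-b_j},$$
*where the $b_j$ are real and distinct and $(-1)^pr_j>0$. Let $f$ be defined by $x_{n+k}=R(y_n)$. For each $N$ there is a nonempty open set of real boundary data for which (1.1) has exactly $\deg_p(f^N)=D_p(N)$ solutions, all of them real.*

*Proof.* Take real boundary forms close to the reference forms. By Lemmas 3.1 and 3.2, $\det L_w$ has sign $(-1)^{p(N-|w|)}$ for each admissible $w$. It vanishes for all other $w$. Take the boundary constants real as well.

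Let $x$ be a complex solution, and put $v=\operatorname{Im}x$. We have $\operatorname{Im}R(y_n)=\kappa_n\operatorname{Im}y_n$, where

$$\kappa_n=-\sum_j\frac{r_j}{|y_n-b_j|^2}$$

has sign $(-1)^{p+1}$. Therefore $v$ satisfies the linear system

$$\alpha_i(v)=0,\qquad \kappa_n\sum_sa_sv_{n+s}-v_{n+k}=0,\qquad \beta_i(v)=0.$$

By multilinearity in the rows, the determinant of this system is

$$\sum_w(-1)^{N-|w|}\Big(\prod_{w_n=1}\kappa_n\Big)\det L_w.$$

Each admissible word contributes a term of sign $(-1)^{(p+1)N}$, and the word $1^N$ is admissible. So the determinant is nonzero, and $v=0$.

Finally, the real data which are generic in the sense of Lemma 1.1 contain a dense open set. For them, Theorem 4.2 gives the number of solutions. ∎

## §7. Coding Orbits

In this section we take

$$a_s=\binom{k-1}{s}\theta^s,\quad \theta\ge8dk^2,\qquad q(y)=(y-1)(y-2)\cdots(y-d),$$

and we consider the recurrence

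$$x_{n+k}=\epsilon/q(y_n). \tag{7.1}$$

Theorem 4.2 applies to it for every $\epsilon\ne0$. The choice of $\theta$ gives

$$a_s/a_{s'}\le\gamma:=\frac1{8dk}\qquad\text{for } 0\le s<s'\le k-1. \tag{7.2}$$

Let $\Sigma\subset\{0,1,\dots,d\}^{\mathbf Z}$ be the subshift in which $k$ consecutive zeros are forbidden. Its entropy is $\log\delta_1$. For $w\in\Sigma$, we call a site $c\in\mathbf Z$ free if $w_{c-k}\ne0$. We define an operator $L_w$ on $\ell^\infty(\mathbf Z)$ by $(L_wx)_n=x_{n+k}$ if $w_n=0$, and $(L_wx)_n=y_n$ otherwise.

**Lemma 7.1.** *The operators $L_w$ are invertible, with inverses bounded uniformly in $w$. The sequence $x^w=L_w^{-1}w$ depends continuously on $w$ in the product topology. It satisfies $|x^w_c|\ge3/(4a_{k-1})$ at every free site, and $|y_n|>d+1$ whenever $w_n=0$.*

*Proof.* The rows with $w_n=0$ determine the coordinates which are not free, so we may suppose that these coordinates vanish.

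For $w_n\ne0$, let $c(n)$ be the last free site of window $n$. Thus $c(n)=n'+k$, where $n'$ is the last index before $n$ with $w_{n'}\ne0$. The map $n\mapsto c(n)$ is an increasing bijection from $\{n: w_n\neq0\}$ onto the free sites. We use the coordinates $u_n=a_{c(n)-n}\,x_{c(n)}$.

Any other free site of window $n$ is $c(m)$ for some $m<n$. By (7.2), it contributes at most $\gamma|u_m|$ to $|y_n|$. So on the rows with $w_n\neq0$ the operator has the form $I+E$, where $\|E\|\le k\gamma=1/(8d)$. The Neumann series gives invertibility and the uniform bound. It also gives continuity, since each of its terms has finite range.

For $x=x^w$ we obtain $\|u\|\le2d$ and $|u_n-w_n|\le1/4$. Hence $|u_n|\ge3/4$, which is the bound at the free sites.

If $w_n=0$, the last free site of window $n$ is $c(m)$ for some $m>n$. By (7.2), its term in $y_n$ has modulus at least $|u_m|/\gamma\ge6dk$. The other free sites of the window have the form $c(m')$ with $m'<n$, and together they contribute at most $1/4$. ∎

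**Theorem 7.2.** *Let $\epsilon\ne0$ be real and sufficiently small, and let $f$ be defined by (7.1). There is a compact set $K\subset\mathbf R^k$ on which $f$ is regular, with $f(K)=K$, such that $f|_K$ has the one-sided version of $\Sigma$ as a continuous factor. All periodic solutions of (7.1) in $\mathbf C^{\mathbf Z}$ are real, and exactly $1+\operatorname{tr}T_1^N$ of them have period dividing $N$.*

*Proof.* Define $\Phi:\ell^\infty\to\ell^\infty$ by $\Phi(x)_n=x_{n+k}\,q(y_n)$. Then $\Phi(x^w)=0$. The derivative of $\Phi$ at $x^w$ is $L_w$ with its $n$th row multiplied by $q(y_n)$ if $w_n=0$, and by $x_{n+k}\,q'(w_n)$ otherwise. By Lemma 7.1, this derivative has a uniformly bounded inverse. The second derivative of $\Phi$ is bounded on bounded sets.

The inverse function theorem thus applies uniformly in $w$. For small $r>0$ and then small $\epsilon$, there is exactly one solution $x(w)$ of (7.1) in the closed ball of radius $r$ about $x^w$.

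By uniqueness, $x(w)$ is real, and $w\mapsto x(w)$ commutes with the shift. This map is also continuous in the product topology. Indeed, if $w^{(i)}\to w$, then any limit of $x(w^{(i)})$ is a solution in the closed ball about $x^w$.

We take $r$ so small that $|y_n-w_n|<1/4$ if $w_n\ne0$, and $|y_n|>d+1/2$ if $w_n=0$. Then $w_n$ can be read continuously from window $n$ of $x(w)$. The set $K$ of all initial windows of the $x(w)$ has the required properties.

Now let $x$ be a periodic solution, and put $\eta=|\epsilon|^{1/2}$. If $|q(y_n)|\le\eta$, let $w_n$ be the root of $q$ nearest to $y_n$. Otherwise put $w_n=0$; in this case $|x_{n+k}|<\eta$.

If $w\in\Sigma$, then $L_wx=w+O(\eta)$. So $x$ lies within distance $r$ of $x^w$, and $x=x(w)$.

If $w\notin\Sigma$, the orbit enters the polydisk $P=\{|x_s|\le\eta,\ 0\le s<k\}$. Since $q(0)\neq0$, the function $\epsilon/q(y_0)$ and its gradient are $O(\eta^2)$ on $P$. Hence $f(P)\subset P$, and $f^k$ is a contraction of $P$. The orbit is then the unique fixed point in $P$, which is real. By Lemma 7.1 this point is not in $K$ when $r$ and $\epsilon$ are small.

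The count follows because $\Sigma$ has $\operatorname{tr}T_1^N$ points of period dividing $N$. ∎

**Corollary 7.3.** *For all $k\ge2$ and $d\ge1$ there is a nonempty open set of real pairs $(A,B)$ for which*
$$h_{\rm top}(f|_{\mathbf R^k})=h_{\rm top}(f)=\log\delta_1.$$

*Proof.* Fix $\epsilon$ as in Theorem 7.2, and let $(A,B)$ be a real pair close to $(\epsilon,q(y_0))$. The map $x\mapsto(x_{n+k}B-A)_{n\in\mathbf Z}$ is $C^2$-close to $\Phi-\epsilon$ on bounded sets, so the construction of $K$ goes through unchanged. On these sets $A\ne0$, so $B\ne0$ along the solutions, and $f$ is regular on $K$. Thus the real entropy is at least $\log\delta_1$.

In the other direction, [DS] gives $h_{\rm top}(f)\le\max_p\log\delta_p(f)$. By Theorem 5.2, this is at most $\log\delta_1$. ∎
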